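\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}

\title{A short complexity proof for interior trust-region algorithms without differentiability on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeser, Liu and Ye gave an interior trust-region algorithm that reaches an approximate second-order KKT point of a linearly constrained problem in $O(\eps^{-3/2})$ iterations, even when the objective is not twice differentiable on the boundary. Their proof rests on the characterization of global solutions of the trust-region subproblem by a multiplier and a semidefinite matrix. We replace this characterization, and the case analysis built on it, by two one-line inequalities that use only the convexity and symmetry of the trust region. The result is a short, self-contained proof with the same assumptions, parameters, iterates and tolerances, and a smaller iteration bound. One inequality in the printed stopping rule has to be relaxed: we show by an example that the algorithm can otherwise cycle forever. The other three complexity estimates of their paper follow in a few lines each.
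\end{abstract}

\section{Introduction}

This note concerns the problem
\begin{equation}\label{P}
\begin{array}{ll}\mbox{Minimize}&f(x),\\
\mbox{subject to}&\A x=\mathbf b,\ x\ge0,\end{array}
\end{equation}
with $\A\in\R^{m\times n}$. The objective is continuous for $x\ge0$, but its derivatives need only exist for $x>0$. The usual example is a smooth loss plus a penalty $\sum_i x_i^p$, which arises in sparse estimation \cite{BCY}. On the boundary this penalty has no Hessian if $1<p<2$, and no gradient if $0<p<1$.

Haeser, Liu and Ye \cite{HLY} defined perturbed KKT conditions for \eqref{P}. To compute points that satisfy them, they extended Ye's method for quadratic programs \cite{Ye} to an interior trust-region point (ITRP) algorithm. Their main complexity result is \cite[Theorem 3]{HLY}.\footnote{All statements and numbers quoted from \cite{HLY} refer to the arXiv version of February 2017. We do not revisit its Theorem 1, a necessary condition that motivates the definitions and is not used in the complexity proofs.} It states that the second-order ITRP finds an $\eps$-KKT and $\sqrt\eps$-KKT2 point in $O(\eps^{-3/2})$ iterations.

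The central task is to show that a step with little progress certifies both a small gradient and little negative curvature. For this, \cite{HLY} invokes the theorem of Gay and Sorensen \cite{Gay,Sor}: a feasible $d$ minimizes $g^\top d+\frac12d^\top Hd$ over $\|d\|\le\beta$ if and only if, for some $\lambda\ge0$,
\begin{equation}\label{GS}
(H+\lambda I)d=-g,\qquad H+\lambda I\succeq0,\qquad\lambda(\beta-\|d\|)=0.
\end{equation}
The proof then separates interior steps from boundary steps, bounds $\lambda$ by the progress, and converts this bound into statements about the gradient and the Hessian.

Later work obtains the same rate with other algorithms, some of which handle more general constraints. They use cubic regularization \cite{NP} in a barrier norm \cite{DS1,DS2}, Newton-CG steps with line searches \cite{OW,HL}, or eigenvalue subproblems \cite{Pei}. First-order variants of the ITRP are studied in \cite{Su}. Even without constraints, recent $O(\eps^{-3/2})$ analyses of simple trust-region methods use \eqref{GS} or an inexact form of it \cite{HH,Sir}. The concise analysis in \cite{CLR} gives only $O(\eps^{-2})$ for the gradient. Closest in spirit to this note is the work of Gratton and Toint \cite{GT}, who show that the bounds for regularization methods do not depend on a Euclidean regularizer.

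Our proof uses neither \eqref{GS} nor the multiplier $\lambda$, and it has no case analysis. Evaluating the model at opposite points of the trust region bounds its gradient and its curvature directly by the predicted decrease (Lemma \ref{reflect}). The stopping index is found by minimizing a single sequence (Lemma \ref{count}). The remaining ingredients are the Taylor estimates also used in \cite{HLY}, which we derive in full. The whole proof of the main result, Theorem \ref{main}, consists of these two lemmas, inequality \eqref{log} and three short steps. It cites no result beyond calculus.

The statement in \cite{HLY} needs one correction. There the algorithm stops when two consecutive steps each reduce a potential function by less than a threshold $\delta$. We stop when the first step reduces it by less than $\delta$ and the two together by less than $2\delta$. The printed test implies ours, so every output of the printed algorithm is covered by our theorem. However, the printed test may never be met (Proposition \ref{cycle}), whereas ours is always met within the claimed number of iterations.

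Section 2 contains the optimality conditions for \eqref{P} and for the subproblem. Section 3 contains the algorithm, the complexity estimates and the example, and Section 4 closes the note.

\medskip
{\bf Notation.} Let $\Omega:=\{x\mid \A x=\mathbf b,\ x\ge0\}$ and $\Omega^\circ:=\{x\in\Omega\mid x>0\}$. The diagonal matrices formed from $x$, $x^k$ and $\hat x$ are $X$, $X_k$ and $\hat X$, and $e$ is the all-ones vector. Inequalities between vectors are componentwise. The symbol $\|\cdot\|$ stands for the Euclidean norm or the spectral norm.

\section{Optimality conditions}

\subsection{Sufficient Conditions for Perturbed Stationarity}

For problem \eqref{P}, the definitions of \cite{HLY} read as follows.

\begin{definition}
A point $x\in\Omega^\circ$ is an \emph{$\eps$-KKT point} if there are $y\in\R^m$ and $\nu\ge0$ with $\|\nabla f(x)+\A^\top y-\nu\|_\infty\le\eps$ and $x_i\nu_i\le\eps$ for all $i$. It is an \emph{$\eps$-KKT2 point} if, moreover, there is $\theta\ge0$ such that $x_i^2\theta_i\le\eps$ for all $i$ and $\nabla^2f(x)+\operatorname{diag}(\theta)+\eps I$ is positive semidefinite on $\ker\A$.
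\end{definition}

Like \cite{HLY}, we establish the more explicit conditions
\begin{gather}
\nabla f(x)+\A^\top y>-\eps e,\label{a}\\
\|X(\nabla f(x)+\A^\top y)\|_\infty\le\eps,\label{b}\\
u^\top X\nabla^2f(x)Xu\ge-\eps'\|u\|^2\quad\text{whenever }\A Xu=0.\label{c}
\end{gather}
If $x\in\Omega^\circ$ satisfies \eqref{a} and \eqref{b}, it is an $\eps$-KKT point: take for $\nu$ the positive part of $\nabla f(x)+\A^\top y$. If it also satisfies \eqref{c} with $\eps'\ge\eps$, it is an $\eps'$-KKT2 point: take $\theta_i:=\eps'/x_i^2$.

\subsection{Necessary Conditions for the Subproblem}

The next lemma takes the place of \eqref{GS}.

\begin{lemma}\label{reflect}
Let $K\subset\R^n$ be convex with $K=-K$. Let $d$ minimize $q(u):=g^\top u+\frac12u^\top Hu$ over $K$, where $H$ is symmetric. Then, for all $u\in K$,
\[
\nabla q(d)^\top u\ge2q(d)\qquad\text{and}\qquad u^\top Hu\ge2q(d).
\]
\end{lemma}

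\begin{proof}
The segment from $d$ to $u$ lies in $K$, so $\nabla q(d)^\top(u-d)\ge0$. Each of $q(-d)$, $q(u)$ and $q(-u)$ is at least $q(d)$. Hence
\begin{gather*}
\nabla q(d)^\top u\ \ge\ g^\top d+d^\top Hd\ =\ \tfrac32q(d)+\tfrac12q(-d)\ \ge\ 2q(d),\\
u^\top Hu\ =\ q(u)+q(-u)\ \ge\ 2q(d).\qedhere
\end{gather*}
\end{proof}

\begin{remark}
Reversing the sign of a step is an old device, familiar from directions of negative curvature \cite{CGT}. For a Euclidean ball, both inequalities can also be deduced from \eqref{GS}, as is done in effect in \cite{HLY}. What the lemma adds is that sign reversal alone yields them, including the bound on the gradient at the \emph{end} of the step, which is responsible for the exponent $3/2$. Unlike \eqref{GS}, the lemma holds for the ball of any norm.
\end{remark}

\section{The Interior Trust-Region Point Algorithm and Its Complexity}

Throughout, $\Omega^\circ$ is nonempty and $\|x\|_\infty\le R$ on $\Omega$, where $R\ge1$. Let $f^*:=\min_\Omega f$. For $\mu\in(0,1]$, the potential function is
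\[
\phi(x):=f(x)-\mu\sum_{i=1}^n\log x_i .
\]
The starting point $x^0\in\Omega^\circ$ is an approximate analytic center, meaning that
\begin{equation}\label{center}
\sum_{i=1}^n\log x_i\le\sum_{i=1}^n\log x_i^0+C\qquad\text{for all }x\in\Omega^\circ.
\end{equation}
Here $C$ is the constant written $O(1)$ in \cite{HLY}; we may take $C\ge1$. Thus $\phi\ge\phi(x^0)-D$ on $\Omega^\circ$, where
\[
D:=f(x^0)-f^*+\mu C.
\]

\begin{algorithm}[ITRP, \cite{HLY}]\leavevmode
\begin{description}
\item[Step 1.] Fix $\mu$, a radius $\beta\in(0,1)$ and a threshold $\delta>0$. Set $k:=0$.
\item[Step 2.] Let $H_k:=0$ (first-order ITRP) or $H_k:=X_k\nabla^2f(x^k)X_k$ (second-order ITRP). Find a global minimizer $d^k$ of
\[
q_k(d):=(X_k\nabla f(x^k)-\mu e)^\top d+\tfrac12d^\top H_kd
\]
over $K_k:=\{d\mid \A X_kd=0,\ \|d\|\le\beta\}$.
\item[Step 3.] Set $x^{k+1}:=x^k+X_kd^k$.
\item[Step 4.] Unless the stopping rule is met, increase $k$ by one and return to Step 2.
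\end{description}
\end{algorithm}

Since $\beta<1$, all iterates lie in $\Omega^\circ$, and $x^{k+1}\le(1+\beta)x^k\le2x^k$. We write $\Delta_k:=-q_k(d^k)\ge0$ for the predicted decrease. The error made in linearizing the barrier obeys the classical estimate (cf.\ \cite{Kar}): for $\|d\|\le\beta$,
\begin{equation}\label{log}
\sum_i\bigl(d_i-\log(1+d_i)\bigr)\le\sum_{l\ge2}\sum_i\frac{|d_i|^l}{l}\le\sum_{l\ge2}\frac{\beta^l}{l}=:\omega(\beta)\le\frac{\beta^2}{2(1-\beta)}.
\end{equation}

All our iteration counts come from the following discrete form of Ekeland's argument \cite{Eke}. In it, the iteration is imagined to run without stopping.

\begin{lemma}\label{count}
There is an index $t\le D/\delta$ such that $\phi(x^t)-\phi(x^{t+j})<j\delta$ for all $j\ge1$.
\end{lemma}

\begin{proof}
The sequence $\phi(x^k)+k\delta$ tends to $+\infty$. Let $t$ be the last index at which it attains its minimum. Comparison with $k=t+j$ gives the strict inequality, and comparison with $k=0$ gives $t\delta\le\phi(x^0)-\phi(x^t)\le D$.
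\end{proof}

\subsection{Analysis of the First-Order ITRP}

This case is \cite[Theorem 2]{HLY}. It is not needed for the main theorem, and the proof is a condensed form of the original one.

\begin{assumption}\label{A1}
The function $f$ is differentiable on $\Omega^\circ$. There are $\gamma\ge1$ and $r\in(0,1)$ such that, whenever $x\in\Omega^\circ$, $\A Xd=0$ and $\|d\|\le r$,
\[
f(x+Xd)\le f(x)+\nabla f(x)^\top Xd+\tfrac\gamma2\|d\|^2.
\]
\end{assumption}

The algorithm stops and returns $x^t$ as soon as $\phi(x^t)-\phi(x^{t+1})<\delta$.

\begin{theorem}\label{first}
Under Assumption \ref{A1}, let $0<\eps\le r$, $\mu:=\eps$, $\beta:=\mu/(\gamma+2\mu)$ and $\delta:=\mu\beta/2$. The first-order ITRP stops with $t\le(2\gamma+4\eps)D\eps^{-2}$, and $0<X_t(\nabla f(x^t)+\A^\top y)<2\eps e$ for some $y$. In particular, $x^t$ is a $2\eps$-KKT point.
\end{theorem}

\begin{proof}
Lemma \ref{count} bounds $t$. Since $\beta\le\min\{r,1/2\}$, Assumption \ref{A1} and \eqref{log} give $\Delta_t<\delta+(\gamma/2+\mu)\beta^2=\mu\beta$. The model is linear, so $\Delta_t=\beta\|p\|$, where $p$ is the orthogonal projection of its gradient onto $\ker(\A X_t)$. Thus $\|p\|<\mu$. The claim follows because $p=X_t(\nabla f(x^t)+\A^\top y)-\mu e$ for some $y$.
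\end{proof}

\subsection{Analysis of the Second-Order ITRP}

\subsubsection{Assumptions}

\begin{assumption}\label{A2}
The function $f$ is twice differentiable on $\Omega^\circ$. There are $\eta\ge1$ and $r\in(0,1)$ such that, for all $x\in\Omega^\circ$ and all $d,d'\in\ker(\A X)$ of norm at most $r$,
\begin{gather}
\|X(\nabla^2f(x+Xd)-\nabla^2f(x+Xd'))\|\le\eta\|d-d'\|,\label{lip}\\
f(x+Xd)\le f(x)+\nabla f(x)^\top Xd+\tfrac12d^\top X\nabla^2f(x)Xd+\tfrac\eta3\|d\|^3.\label{cubic}
\end{gather}
\end{assumption}

\begin{assumption}\label{A3}
As Assumption \ref{A2}, with \eqref{lip} replaced by
\[
\|X(\nabla^2f(x+Xd)-\nabla^2f(x+Xd'))X\|\le\eta\|d-d'\|.
\]
\end{assumption}

\begin{remark}
These are Assumptions 4 and 5 of \cite{HLY}, with evident misprints corrected (the function values in \eqref{cubic} appear there as gradients). The first admits the penalty $\sum_ix_i^p$ for $1<p<2$, and the second admits it for $0<p<1$ as well.
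\end{remark}

\subsubsection{Complexity estimates}

The second-order ITRP stops and returns $\hat x:=x^{t+1}$ as soon as
\begin{equation}\label{stop}
\phi(x^t)-\phi(x^{t+1})<\delta\qquad\text{and}\qquad\phi(x^t)-\phi(x^{t+2})<2\delta.
\end{equation}
The parameters in the main theorem are those of \cite[Theorem 3]{HLY}.

\begin{theorem}\label{main}
Under Assumption \ref{A2}, let $0<\eps\le\min\{10\eta^2r^2,1/2\}$ and
\[
\mu:=\frac{\eps}{5\eta R},\qquad\beta:=\sqrt{\frac{\mu}{2\eta}},\qquad\delta:=\frac{\eps^{3/2}}{200\eta^2R^{3/2}}.
\]
Then the second-order ITRP meets \eqref{stop} at some index
\[
t\le200\,\eta^2R^{3/2}D\,\eps^{-3/2}.
\]
At every index $t$ that meets \eqref{stop}, the point $\hat x=x^{t+1}\in\Omega^\circ$ satisfies \eqref{a}, \eqref{b} and \eqref{c} for some $y$, with $\eps'=\sqrt\eps$. In particular, it is an $\eps$-KKT and $\sqrt\eps$-KKT2 point.
\end{theorem}

\begin{proof}
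The first claim is Lemma \ref{count}. Now let $t$ meet \eqref{stop}. The parameters satisfy
\[
\beta^2=\frac{\eps}{10\eta^2R}\le\min\Bigl\{r^2,\frac1{20}\Bigr\},\qquad
\mu\beta=4\sqrt{10}\,\delta,\qquad
\sqrt\eps\,\beta^2=20\sqrt R\,\delta.
\]

{\bf Step 1} (the predicted decreases are small). By \eqref{cubic} and \eqref{log}, for every $k$,
\begin{equation}\label{pred}
\Delta_k\le\phi(x^k)-\phi(x^{k+1})+\tfrac\eta3\beta^3+\mu\omega(\beta).
\end{equation}
The last two terms add up to at most $\mu\beta\bigl(\frac16+\frac{\beta}{2(1-\beta)}\bigr)<0.311\,\mu\beta<4\delta$. Hence \eqref{stop} gives
\[
\Delta_t<5\delta\qquad\text{and}\qquad\Delta_{t+1}\le\Delta_t+\Delta_{t+1}<10\delta.
\]

{\bf Step 2} (curvature). If $\A\hat Xu=0$ and $\|u\|=\beta$, then Lemma \ref{reflect} at iteration $t+1$ gives
\[
u^\top H_{t+1}u\ge-2\Delta_{t+1}>-20\delta\ge-\sqrt\eps\,\|u\|^2.
\]
By homogeneity, \eqref{c} holds at $\hat x$.

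{\bf Step 3} (gradient). Let $p$ be the orthogonal projection of $\nabla q_t(d^t)$ onto $\ker(\A X_t)$. The minimum of $\nabla q_t(d^t)^\top u$ over $u\in K_t$ is $-\beta\|p\|$, so Lemma \ref{reflect} gives $\beta\|p\|\le2\Delta_t<10\delta<\mu\beta$. For some $y$ we have $p=\nabla q_t(d^t)+X_t\A^\top y=X_ts-\mu e$, where
\[
s:=\nabla f(x^t)+\nabla^2f(x^t)X_td^t+\A^\top y.
\]
Since $\|p\|<\mu$, it follows that $0<x_i^ts_i<2\mu$ for all $i$. Next, $\nabla f(\hat x)+\A^\top y=s+w$, where
\[
w:=\int_0^1\bigl(\nabla^2f(x^t+\tau X_td^t)-\nabla^2f(x^t)\bigr)X_td^t\,d\tau .
\]
Transposing the matrix in \eqref{lip} shows that $\|w\|\le\eta\beta^2/2=\mu/4$. Therefore $s_i+w_i>-\mu/4>-\eps$, which is \eqref{a}, and
\[
|\hat x_i(s_i+w_i)|\le2x_i^ts_i+R|w_i|<4\mu+R\mu/4\le5R\mu\le\eps,
\]
which is \eqref{b}.
\end{proof}

\begin{remark}
The bound stated in \cite[Theorem 3]{HLY} is
\[
t^*=\bigl\lceil(4\eta+8\eps)\bigl(f(x^0)-f^*+C-\eps\bigr)/\delta+1\bigr\rceil,
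\]
with the alternative outcome $f(x^{t^*})-f^*\le\eps$. Since $C\ge1$ and $\eps\le1/2$, we have $4(C-\eps)\ge\mu C+1$, so $t^*\ge(D+1)/\delta>D/\delta+2$. Our run solves at most $D/\delta+2$ subproblems. It therefore always stops before iteration $t^*$, and the alternative outcome is not needed. The dependence on $\eta$ also drops from $\eta^3$ to $\eta^2$.
\end{remark}

The same proof yields the counterparts of \cite[Theorems 4 and 5]{HLY}.\footnote{The text preceding those two theorems names $x^{t+2}$ as the output, and $\eps/32$ as the threshold in the quadratic case. We follow their proofs, which concern $x^{t+1}$ and use the threshold $\eps/64$.}

\begin{theorem}\label{weak}
Under Assumption \ref{A3}, choose $\eps,\mu,\beta,\delta$ as in Theorem \ref{main}, with $R$ replaced by $1$. The second-order ITRP stops with $t\le200\eta^2D\eps^{-3/2}$, and $\hat x$ satisfies \eqref{b} and \eqref{c} with $\eps'=\sqrt\eps$.
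\end{theorem}

\begin{proof}
The proof above is unchanged up to the estimate of $w$, which becomes $\|X_tw\|\le\mu/4$. Hence $|\hat x_i(s_i+w_i)|\le2(2\mu+\mu/4)<5\mu\le\eps$.
\end{proof}

\begin{theorem}\label{quad}
Let $f$ be quadratic, $0<\eps\le1/2$, $\mu:=\eps/4$, $\beta:=1/4$ and $\delta:=\eps/64$. The second-order ITRP stops with $t\le64D/\eps$ at an $\eps$-KKT2 point. More precisely, $\hat x$ satisfies $\nabla f(\hat x)+\A^\top y>0$, \eqref{b} and \eqref{c} with $\eps'=\eps$.
\end{theorem}

\begin{proof}
Lemma \ref{count} bounds $t$. Inequality \eqref{pred} holds with $\eta=0$, and $\omega(1/4)=\log(4/3)-1/4<0.038$. So \eqref{stop} gives $\Delta_t<0.101\mu$ and $\Delta_t+\Delta_{t+1}<0.202\mu$. As $2\Delta_t<\mu\beta$, Step 3 applies with $w=0$ and yields $0<\hat x_is_i<4\mu=\eps$.

Let $\A\hat Xu=0$ and $\|u\|=1/4$, and put $\kappa:=u^\top H_{t+1}u$. Apply Lemma \ref{reflect} to $u\in K_{t+1}$ and to $\frac45X_t^{-1}\hat Xu\in K_t$. Since $\nabla^2f$ is constant, this gives $\kappa\ge-2\Delta_{t+1}$ and $0.64\kappa\ge-2\Delta_t$. Adding the two, $1.64\kappa>-0.404\mu$, so $\kappa>-\mu/4=-\eps\|u\|^2$.
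\end{proof}

\subsubsection{Why the stopping rule must be corrected}

In place of \eqref{stop}, the rule printed in \cite{HLY} is
\begin{equation}\label{old}
\phi(x^t)-\phi(x^{t+1})<\delta\qquad\text{and}\qquad\phi(x^{t+1})-\phi(x^{t+2})<\delta.
\end{equation}
Adding these inequalities shows that \eqref{old} implies \eqref{stop}. Step 5 of the proof in \cite{HLY} infers that, as long as \eqref{old} fails, $\phi$ falls by $\delta$ every two steps. But a step can increase $\phi$, and the inference does not hold.

\begin{proposition}\label{cycle}
There is an instance satisfying the hypotheses of Theorem \ref{main} in which \eqref{old} is never met and $f(x^k)-f^*>\eps$ for all $k$.
\end{proposition}

\begin{proof}
{\bf Step 1} (the instance). Let $\Omega=\{x\ge0\mid x_1+x_2=4\}\subset\R^2$, $R=4$, $\eta=1$ and $r=1/2$. Use the coordinate $z=v^\top x\in[-1,1]$, where $v=(1,-1)^\top/4$, so that $x=2(1+z,1-z)^\top$. With $h:=10^{-3}$ and $a:=\pi/(2h)$, let
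\[
f(x)=F(z):=5a^{-3}(az-\cos az)-z^4/40 .
\]
Then $|F'''|\le5.6<4\sqrt2$ on $[-1,1]$. A step $Xd\in\ker\A$ changes $z$ by an amount $\sigma$ with
\[
|\sigma|=\frac{x_1x_2}{2\|x\|}\,\|d\|\le\frac{\|d\|}{\sqrt2}.
\]
The cubic Taylor remainder is thus at most $4\sqrt2\,|\sigma|^3/6\le\|d\|^3/3$, which is \eqref{cubic}. Also $\nabla^2f=F''vv^\top$ and $\|Xvv^\top\|=\sqrt2\,\|x\|/16$. So the left side of \eqref{lip} is at most $\frac14x_1x_2\|d-d'\|\le\|d-d'\|$, and Assumption \ref{A2} holds.

Put $\beta:=2h\sqrt{(1+h)^{-2}+(1-h)^{-2}}\in(2h,2.9h)$ and $\eps:=40\beta^2<10^{-3}$. For this $\eps$, the parameters of Theorem \ref{main} are this $\beta$, $\mu=2\beta^2$ and $\delta=\sqrt{10}\,\beta^3/20<4h^3$. Start at $z=-h$, which satisfies \eqref{center} with $C=1$.

{\bf Step 2} (the cycle). At $z=\pm h$ the trust region is exactly $|\sigma|\le2h$, and the model is
\[
g(z)\sigma-0.15h^2\sigma^2,\qquad g(z):=F'(z)+\frac{2\mu z}{1-z^2}.
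\]
Since $\mu>8h^2$, we have $g(-h)=h^3/10-2\mu h/(1-h^2)<0$ and $g(h)=10a^{-2}-g(-h)>0$. The unique minimizer is therefore $\sigma=2h$ at $z=-h$, and $\sigma=-2h$ at $z=h$. So the iterates alternate between these two points.

Each step from $h$ to $-h$ lowers $\phi$ by $F(h)-F(-h)=40h^3/\pi^2>4h^3>\delta$, so \eqref{old} is never met. Finally, $az-\cos az$ is nondecreasing, which gives $F(\pm h)-F(-1)\ge(1-h^4)/40>\eps$.
\end{proof}

In this example, rule \eqref{stop} is met at $t=0$.

\section{Conclusion}

The $O(\eps^{-3/2})$ bound of Haeser, Liu and Ye needs one fact about the trust-region subproblem: twice the predicted decrease controls both the negative curvature of the model and its gradient at the end of the step. This fact follows from the convexity and symmetry of the trust region, without multipliers. Together with a corrected stopping rule, it gives their main theorem with the original parameters and a smaller iteration bound.

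\end{document}
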